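\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\defi}{\mathrel{\mathop:}=}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bisimilarity on uniform processes]
{A short proof that bisimilarity on uniform pointmass processes is analytic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Moroni and S\'anchez Terraf proved that state bisimilarity is analytic on
  every uniform, finitely supported \textit{nondeterministic labelled Markov
  process} (NLMP). We give a one-page proof from the definitions, which also
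  allows countable supports: bisimilarity is witnessed by partitions of
  countable sets, and the codes of these partitions form a Borel set.

  As complements, we show that the same relation is classifiable by countable
  structures, and that it need not be analytic if uniformity is dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

This note concerns the definability of \textit{bisimilarity}, the relation that
holds between two states of a process when each can imitate the moves of the
other. In a \textit{nondeterministic labelled Markov process} (NLMP) \cite{DSW},
a move consists in selecting a measure from a set that depends on the current
state and action. Over an uncountable space, the definition of bisimilarity
gives no useful bound on its complexity, since it quantifies over arbitrary
relations and over all the Borel sets closed under them.

S\'anchez Terraf \cite{ST} showed that bisimilarity can fail to be Borel even if
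each state offers just countably many Dirac measures. The corresponding upper
bound is the main theorem of Moroni and S\'anchez Terraf
\cite[Theorem~1.1]{MST}: bisimilarity is analytic if the measures are finitely
supported and the process is \textit{uniform}, that is, its measures, their
atoms and their weights are listed by Borel functions. Our purpose is to give a
simpler proof, in which the finiteness of the supports plays no role.

\begin{theorem}[Theorem~\ref{thm:analytic}]\label{thm:intro-analytic}
  State bisimilarity is analytic on every uniform NLMP with finitely or
  countably supported measures.
\end{theorem}

We keep from \cite{MST} the plan of looking for a witness to bisimilarity in a
countable part of the process. The witness used there is a $z$-closed external
bisimulation between two substructures. This calls for transfer results between
internal and external bisimulations, a restriction theorem based on partitions
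in measure, and a description of the lifting of $z$-closed relations.
Measurability is then checked by cases over finite sets of indices
\cite[Sections~4 and~5.1]{MST}.

Our witness is a partition of a \emph{single} countable set that contains both
states, and none of those steps is needed. The cells are the atoms of a
$\sigma$-algebra on that set. Once they are written as the rows of a matrix of
states, the mass of each cell is a series of Borel functions. The condition that
we impose on the partition is the classical probabilistic bisimulation of Larsen
and Skou \cite{LS} and Segala and Lynch \cite{SL}. To verify it we adapt the use
of hit sets by D'Argenio, S\'anchez Terraf and Wolovick \cite[Section~3]{DSW}.
No result of these papers is assumed.

The same partitions lead to a finer statement. It was proved for uniformly
measurable labelled transition systems in \cite[Theorem~1.2]{MST}, and the
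finitely supported case was left open in \cite[Section~6]{MST}.

\begin{theorem}[Theorem~\ref{thm:classifiable}]\label{thm:intro-classifiable}
  Under the same hypotheses, state bisimilarity is classifiable by countable
  structures.
\end{theorem}

For this we use a Borel version of the elimination of probabilities due to
Forejt, Jan\v{c}ar, Kiefer and Worrell \cite{FJKW}.

Section~\ref{sec:prelims} fixes the definitions, and
Section~\ref{sec:discrete} contains the whole proof of
Theorem~\ref{thm:intro-analytic}. Section~\ref{sec:further}, which that proof
does not use, establishes Theorem~\ref{thm:intro-classifiable} and shows by an
example that uniformity cannot be omitted. We close in
Section~\ref{sec:conclusion} with some comments.

\section{Preliminaries on Markov processes}\label{sec:prelims}

Throughout, $L$ is a countable set of labels and $(S,\Sigma)$ is a standard
Borel space. A subset of such a space is \emph{analytic} if it is the image of a
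Borel subset of a standard Borel space under a Borel map. We write $\Delta(S)$
for the set of subprobability measures on $S$, and $\Delta(\Sigma)$ for the
$\sigma$-algebra generated by the maps $\mu\mapsto\mu(Q)$, $Q\in\Sigma$. The
definitions below are those of \cite{MST}, except that uniform processes may
have infinite supports.

\begin{definition}
  An \emph{NLMP} on $(S,\Sigma)$ is a family of maps
  $\T_a:S\to\Delta(\Sigma)$, $a\in L$, such that the \emph{hit set}
  \[
    \langle a\rangle\xi\defi\{s\in S\mid \T_a(s)\cap\xi\neq\emptyset\}
  \]
  is Borel for all $a\in L$ and $\xi\in\Delta(\Sigma)$. It is \emph{discrete} if
  each $\T_a(s)$ is countable and each $\mu\in\T_a(s)$ is concentrated on the
  countable set $\supp\mu\defi\{x\mid\mu(\{x\})>0\}$.
\end{definition}

In particular, $D_a\defi\{s\mid\T_a(s)\neq\emptyset\}$ is Borel. Given a
symmetric relation $R$ on $S$, a set $Q$ is \emph{$R$-closed} if $x\in Q$ and
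$x\mathrel{R}y$ imply $y\in Q$. The $R$-closed Borel sets form a
$\sigma$-algebra $\Sigma(R)$.

\begin{definition}
  A symmetric relation $R$ on $S$ is a \emph{state bisimulation} if, whenever
  $x\mathrel{R}y$, $a\in L$ and $\mu\in\T_a(x)$, some $\nu\in\T_a(y)$ agrees
  with $\mu$ on $\Sigma(R)$. \emph{State bisimilarity}, written $\sim$, is the
  union of all state bisimulations.
\end{definition}

\begin{definition}
  A discrete NLMP is \emph{uniform} if there are Borel maps
  $r_{k,n,a}:D_a\to[0,1]$ and $t_{k,n,a}:D_a\to S$ ($k,n\in\N$, $a\in L$) such
  that, for $s\in D_a$,
  \[
    \T_a(s)=\{\mu^s_{n,a}\mid n\in\N\},\qquad\text{where }
    \mu^s_{n,a}\defi\sum_k r_{k,n,a}(s)\,\delta_{t_{k,n,a}(s)}.
  \]
\end{definition}

The finitely supported case is that in which each of these sums has finitely
many nonzero terms. For $s\notin D_a$ we put $r_{k,n,a}(s)\defi0$ and
$t_{k,n,a}(s)\defi s$. The maps are then Borel on all of $S$, and
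$\mu^s_{n,a}=0$ for $s\notin D_a$.

\section{Discrete NLMP}\label{sec:discrete}

\subsection{Stable partitions}

\begin{definition}\label{def:stable}
  A partition $\calC$ of a countable set $X\subseteq S$ is \emph{stable} if, for
  all $a\in L$, $x\in X$ and $\mu\in\T_a(x)$,
  \begin{enumerate}
  \item[(i)] $\mu(S\sm X)=0$; and
  \item[(ii)] for each $y$ in the cell of $x$ there is $\nu\in\T_a(y)$ with
    $\nu(C)=\mu(C)$ for all $C\in\calC$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:stable}
  In a discrete NLMP, $s\sim s'$ if and only if $s$ and $s'$ lie in the same
  cell of some stable partition.
\end{lemma}

\begin{proof}
  $(\Leftarrow)$ Let $\calC$ be a stable partition of $X$ and let
  $R\defi\bigcup_{C\in\calC}C\times C$. An $R$-closed set meets $X$ in a
  countable disjoint union of cells. So two measures that are concentrated on
  $X$ and agree on the cells also agree on $\Sigma(R)$. Hence $R$ is a state
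  bisimulation.

  $(\Rightarrow)$ Let $R$ be a state bisimulation with $s\mathrel{R}s'$. Let $X$
  be the least set that contains $s,s'$ and includes $\supp\mu$ whenever
  $x\in X$, $a\in L$ and $\mu\in\T_a(x)$. It is countable and satisfies (i).
  Put two points of $X$ in the same cell if no member of $\Sigma(R)$ separates
  them; in particular, $s$ and $s'$ share a cell. Each cell $C$ equals
  $Q_C\cap X$ for some $Q_C\in\Sigma(R)$: for each of the countably many points
  of $X\sm C$ choose a member of $\Sigma(R)$ that includes $C$ and omits that
  point, and intersect.

  To check (ii), let $x,y$ share a cell, let $\mu\in\T_a(x)$, and consider
  \[
    \xi\defi\{\nu\in\Delta(S)\mid \nu(Q_C)=\mu(Q_C)\text{ for every cell }C\}
    \in\Delta(\Sigma).
  \]
  The Borel set $\langle a\rangle\xi$ is $R$-closed, because $R$ is a state
  bisimulation and membership in $\xi$ depends only on the values of a measure
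  on $\Sigma(R)$. It contains $x$, and therefore $y$. Thus there is
  $\nu\in\T_a(y)\cap\xi$, and (i) gives $\nu(C)=\nu(Q_C)=\mu(Q_C)=\mu(C)$ for
  every cell $C$.
\end{proof}

\subsection{Uniform processes}

\begin{theorem}\label{thm:analytic}
  State bisimilarity on a uniform NLMP is analytic.
\end{theorem}

\begin{proof}
  For a matrix $z\in S^{\N\times\N}$, let $C_i(z)\defi\{z_{ij}\mid j\in\N\}$ and
  $X(z)\defi\bigcup_i C_i(z)$. Let $Z$ be the set of those $z$ for which
  $\{C_i(z)\mid i\in\N\}$ is a stable partition of $X(z)$. Since rows and
  entries may repeat, every stable partition of a nonempty set arises in this
  way, with any prescribed pair of points from one cell as $(z_{00},z_{01})$. By
  Lemma~\ref{lem:stable},
  \[
    {\sim}=\{(z_{00},z_{01})\mid z\in Z\},
  \]
  and it suffices to see that $Z$ is Borel. Now $z\in Z$ if and only if, for all
  $i,i',j,j',n\in\N$ and $a\in L$,
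  \begin{gather}
    C_i(z)=C_{i'}(z)\ \lor\ C_i(z)\cap C_{i'}(z)=\emptyset,\label{eq:cells}\\
    \mu^{z_{ij}}_{n,a}(S\sm X(z))=0,\label{eq:closed}\\
    z_{ij}\in D_a\implies z_{ij'}\in D_a\ \land\ \exists m\,\forall l\ \
    \mu^{z_{ij}}_{n,a}(C_l(z))=\mu^{z_{ij'}}_{m,a}(C_l(z)).\label{eq:match}
  \end{gather}
  Equality on $S$ is Borel, hence so are condition \eqref{eq:cells} and the
  relation $x\in C_l(z)$ between $x$ and $z$. It follows that
  \[
    \mu^x_{n,a}(C_l(z))
    =\sum_k r_{k,n,a}(x)\,\chi_{C_l(z)}\bigl(t_{k,n,a}(x)\bigr)
  \]
  is a Borel function of $(x,z)$, and likewise with $S\sm X(z)$ in place of
  $C_l(z)$. As every quantifier ranges over a countable set,
  \eqref{eq:closed}, \eqref{eq:match} and $Z$ are Borel.
\end{proof}

\section{More results on uniformity}\label{sec:further}

\subsection{Classification by countable structures}

An equivalence relation is \emph{classifiable by countable structures} if it is
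Borel reducible to isomorphism of the structures for a countable relational
language on a fixed countably infinite set. In a \emph{labelled transition
system} (LTS), a symmetric relation $B$ is a \emph{bisimulation} if
$u\mathrel{B}u'$ and $u\xrightarrow{b}v$ imply that $u'\xrightarrow{b}v'$ for
some $v'$ with $v\mathrel{B}v'$. The largest bisimulation is an equivalence
relation, which we denote by $\approx$.

Fix a uniform NLMP. Following \cite[Section~3]{FJKW}, we split each
probabilistic move into three ordinary ones. We use only finite sets and strict
rational thresholds, so that the branching and the labels remain countable. Let
$P\defi\{(s,a,n)\mid a\in L,\ s\in D_a,\ n\in\N\}$, and write
$\mu_p\defi\mu^s_{n,a}$ for $p=(s,a,n)$. In set-theoretic notation, a tuple
$F\in S^{<\N}$ stands for the set of its entries. On the standard Borel space
$V\defi S\sqcup P\sqcup S^{<\N}$ we define an LTS with labels in
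$L\sqcup(\Q\cap[0,1))\sqcup\{\#\}$, whose transitions are
\begin{align*}
  s&\xrightarrow{a}(s,a,n) &&\text{if } s\in D_a \text{ and } n\in\N,\\
  p&\xrightarrow{q}F &&\text{if } F\subseteq\supp\mu_p\text{ and }\mu_p(F)>q,\\
  F&\xrightarrow{\#}x &&\text{if } x\in F.
\end{align*}

\begin{lemma}\label{lem:lts}
  For $s,s'\in S$, we have $s\sim s'\iff s\approx s'$.
\end{lemma}

\begin{proof}
  $(\Rightarrow)$ Take a stable partition of a set $X$ in which $s,s'$ share a
  cell. Let $B$ relate two points of $X$ if they share a cell; two tuples from
  $X$ if they meet the same cells; and $p,p'\in P$ if $\mu_p,\mu_{p'}$ are
  concentrated on $X$ and agree on the cells. Moves from points are matched by
  stability, and moves from tuples by the definition of $B$. Suppose that
  $p\mathrel{B}p'$ and $p\xrightarrow{q}F$. Each of the finitely many cells that
  meet $F$ has positive measure, and their union $U$ has measure greater than
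  $q$, under $\mu_p$ and hence under $\mu_{p'}$. A large enough finite
  $G\subseteq U\cap\supp\mu_{p'}$ therefore meets all these cells and satisfies
  $\mu_{p'}(G)>q$. Then $p'\xrightarrow{q}G$ and $F\mathrel{B}G$, so $B$ is a
  bisimulation.

  $(\Leftarrow)$ We show that the restriction $R$ of $\approx$ to $S$ is a state
  bisimulation. Let $x\mathrel{R}y$ and $\mu\in\T_a(x)$. Choose $p\approx p'$
  with $x\xrightarrow{a}p$, $y\xrightarrow{a}p'$ and $\mu_p=\mu$. Let
  $Q\in\Sigma(R)$, and let $q$ be rational with $0\le q<\mu_p(Q)$. Then
  $p\xrightarrow{q}F$ for some $F\subseteq Q$, and so $p'\xrightarrow{q}G$ for
  some $G\approx F$. By the $\#$-moves, each entry of $G$ is $R$-related to an
  entry of $F$. Thus $G\subseteq Q$ and $\mu_{p'}(Q)>q$. This proves
  $\mu_p(Q)\le\mu_{p'}(Q)$, and equality follows by symmetry.
\end{proof}

It remains to apply the standard $\omega$-expansion \cite{GO}, as is done for
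transition systems in \cite{MST}. We include the argument.

\begin{theorem}\label{thm:classifiable}
  State bisimilarity on a uniform NLMP is classifiable by countable structures.
\end{theorem}

\begin{proof}
  There are Borel maps $f_i$ from Borel subsets of $V$ into $V$, and labels
  $b_i$ ($i\in\N$), such that $u\xrightarrow{b}v$ if and only if $f_i(u)=v$ and
  $b_i=b$ for some $i$. Indeed, for each label take the maps
  \[
    s\mapsto(s,a,n),\qquad
    (s,a,n)\mapsto(t_{k_1,n,a}(s),\dots,t_{k_m,n,a}(s)),\qquad
    F\mapsto F_j,
  \]
  restricted to the Borel sets on which they give a transition with that label.
  We arrange that each pair $(f_i,b_i)$ is listed infinitely often and that
  $f_0$ is empty.

  For $w\in\N^{<\N}$, let $v\cdot w$ be the result of applying
  $f_{w_0},f_{w_1},\dots$ to $v$ in turn, and let $U(v)$ be the tree of those
  $w$ for which it is defined. Let $M(v)$ be the structure on $\N^{<\N}$ with
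  the unary predicate $U(v)$ and, whenever $w^\smallfrown i\in U(v)$, an edge
  labelled $b_i$ from $w$ to $w^\smallfrown i$. The map $M$ is Borel. By
  Lemma~\ref{lem:lts}, it is enough to show that
  $v\approx v'\iff M(v)\cong M(v')$.

  An isomorphism $g$ fixes the root, which is the only node of the tree without
  an incoming edge. The pairs $(v\cdot w,\,v'\cdot g(w))$ for $w\in U(v)$,
  together with their converses, then form a bisimulation relating $v$ to $v'$.

  Conversely, let $v\approx v'$. We define $g:U(v)\to U(v')$ level by level,
  starting from $g(\emptyset)=\emptyset$ and keeping
  $v\cdot w\approx v'\cdot g(w)$. Given a label $b$ and an $\approx$-class $K$,
  the number of children $w^\smallfrown i$ with $b_i=b$ and
  $v\cdot(w^\smallfrown i)\in K$ is $0$ or $\aleph_0$. Since $\approx$ is a
  bisimulation, the corresponding number for $g(w)$ in $U(v')$ is the same, and
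  we match these children bijectively. Finally, both trees omit all sequences
  that begin with $0$, so their complements are infinite. Any bijection between
  the complements extends $g$ to an isomorphism.
\end{proof}

\subsection{A non-uniform process}

Lemma~\ref{lem:stable} holds for all discrete processes, but
Theorem~\ref{thm:analytic} does not. We use two classical facts: there is a
coanalytic set $W\subseteq2^\N$ that is not analytic, and every analytic or
coanalytic subset of $2^\N$ is a union of $\aleph_1$ Borel sets
\cite[Sections~14 and~25]{Kechris}.

\begin{example}\label{exm:nonuniform}
  We construct a discrete NLMP, with one label and only Dirac measures, on which
  $\sim$ is not analytic.

  Write $W$ and its complement as unions of $\omega_1$-sequences of Borel sets.
  Remove from each term the countably many earlier ones, and discard the empty
  pieces. Uncountably many pieces lie in $W$, as $W$ is not Borel. Enumerating
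  all the pieces, we obtain a surjection $\sigma:2^\N\to\omega_1$ with Borel
  fibers and an uncountable $I\subseteq\omega_1$ with $W=\sigma^{-1}[I]$. Fix a
  bijection $e:\omega_1\to I$, and on $S\defi2^\N\times\{0,1\}$ define
  \[
    \rho(x,0)\defi\sigma(x),\qquad\rho(x,1)\defi e(\sigma(x)).
  \]
  The fibers $S_\alpha\defi\rho^{-1}[\{\alpha\}]$, $\alpha<\omega_1$, are
  nonempty and Borel. Choose $c_\alpha\in S_\alpha$ and let
  $\T(s)\defi\{\delta_{c_\beta}\mid\beta<\rho(s)\}$. This set is countable, and
  hence belongs to $\Delta(\Sigma)$. The hit set of $\xi$ is either empty or
  equal to $S\sm\bigcup_{\alpha\le\beta}S_\alpha$, where $\beta$ is least with
  $\delta_{c_\beta}\in\xi$. So we have a discrete NLMP.

  We claim that $s\sim s'\iff\rho(s)=\rho(s')$. States in the same fiber have
  the same transitions, so they are bisimilar. For the converse, let $R$ be a
  state bisimulation; we show by induction that each $S_\alpha$ is $R$-closed.
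  Let $s\in S_\alpha$ and $s\mathrel{R}s'$. By symmetry and the inductive
  hypothesis, $\rho(s')\ge\alpha$. If $\rho(s')>\alpha$, then
  $\delta_{c_\alpha}\in\T(s')$ agrees on $\Sigma(R)$ with some
  $\delta_{c_\beta}$, $\beta<\alpha$. This is impossible, because
  $S_\beta\in\Sigma(R)$.

  Consequently $W=\{x\mid\exists y\ (x,0)\sim(y,1)\}$, and $\sim$ is not
  analytic. By Theorem~\ref{thm:analytic}, the process is not uniform.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The proof of Theorem~\ref{thm:analytic} separates the roles of its hypotheses.
Discreteness and the measurability of hit sets provide a countable witness to
bisimilarity, and uniformity makes the set of witnesses Borel. The conclusion
cannot be improved to ``Borel'', since the process of \cite{ST} is uniform
\cite[Section~5.3]{MST}.

Besides the classification problem settled by Theorem~\ref{thm:classifiable},
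Moroni and S\'anchez Terraf ask whether bisimilarity is analytic on every NLMP,
and they ask for a non-uniform measurable LTS \cite[Section~6]{MST}.
Example~\ref{exm:nonuniform} answers the former question in the negative and
supplies such a system. It relies on the Axiom of Choice, and it does not decide
the complexity of bisimilarity when the measures are listed by Borel functions
but need not be discrete. Our proof does not reach that case either, since it
needs a countable set carrying all the relevant measures.

\begin{thebibliography}{9}

\bibitem{DSW}
P.~R. D'Argenio, P.~S\'anchez Terraf and N.~Wolovick,
\emph{Bisimulations for non-deterministic labelled Markov processes},
Math. Structures Comput. Sci. \textbf{22} (2012), 43--68. arXiv:1011.3362.

\bibitem{FJKW}
V.~Forejt, P.~Jan\v{c}ar, S.~Kiefer and J.~Worrell,
\emph{Game characterization of probabilistic bisimilarity, and applications to
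pushdown automata},
Log. Methods Comput. Sci. \textbf{14}(4:13) (2018). arXiv:1711.06120.

\bibitem{GO}
V.~Goranko and M.~Otto,
\emph{Model theory of modal logic},
in: Handbook of Modal Logic, Elsevier, 2007, 249--329.

\bibitem{Kechris}
A.~S. Kechris,
\emph{Classical Descriptive Set Theory},
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LS}
K.~G. Larsen and A.~Skou,
\emph{Bisimulation through probabilistic testing},
Inform. and Comput. \textbf{94} (1991), 1--28.

\bibitem{MST}
M.~S. Moroni and P.~S\'anchez Terraf,
\emph{The complexity of bisimilarity on pointmass processes},
arXiv:2604.06443 (2026).

\bibitem{ST}
P.~S\'anchez Terraf,
\emph{Bisimilarity is not Borel},
Math. Structures Comput. Sci. \textbf{27} (2017), 1265--1284. arXiv:1211.0967.

\bibitem{SL}
R.~Segala and N.~Lynch,
\emph{Probabilistic simulations for probabilistic processes},
in: CONCUR '94, Lecture Notes in Comput. Sci. 836, Springer, 1994, 481--496.

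\end{thebibliography}

\end{document}
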